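# Diffusive scaling of Hybrid Monte Carlo for weakly coupled non-abelian lattice gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hybrid Monte Carlo and kinetic Langevin dynamics for Wilson's $SU(n)$ lattice gauge theory in dimension $d\ge3$. For a free field, these algorithms can be tuned to decorrelate a mode of wavelength $\ell$ in time $\ell$. Lüscher and Schaefer conjectured that the interacting theory scales diffusively instead. We prove this at small coupling $g$ for wavelengths between $g^{-1}$ and $g^{-1-\delta}$, uniformly in the volume. An explicit gauge-invariant mode needs a time of order $\ell+g\ell^2$ to decorrelate, whatever the friction or trajectory length, and this order is attained. The proof splits the generator into its symmetric and antisymmetric parts and builds a corrector from the colour current of the short waves. The continuum limit itself is not reached.

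## 1. Introduction

Most simulations of lattice gauge theories use Hybrid Monte Carlo (HMC) [DKPR87] or its variant with friction, stochastic molecular dynamics [Hor91]. Both add Gaussian momenta and follow a Hamiltonian flow, in the hope that long waves will move ballistically. For free fields this works. If the trajectory length is proportional to the correlation length, so is the autocorrelation time [KP01]. The dynamical exponent is then $z=1$, compared with $z=2$ for the overdamped Langevin equation.

M. Lüscher and S. Schaefer showed in perturbative $\phi^4$ theory that the molecular dynamics is not renormalisable [LS11a]. They conjectured that HMC belongs to the universality class of the overdamped equation, and their simulations of four-dimensional $SU(3)$ gauge theory support $z=2$ [LS11b].

The rigorous results known to us concern fast convergence. The Hilbert space method of J. Dolbeault, C. Mouhot and C. Schmeiser [DMS15] gives exponential relaxation of kinetic Langevin dynamics, and M. Grothaus and M. C. Mertin carry it out on Riemannian manifolds [GM20]. Under convexity, or a suitable lower curvature bound, the full square-root acceleration is known [CLW23, EL24a, EL24b]. For lattice gauge theory such a bound holds at strong coupling [SZZ23]. We know of no theorem that decides between the two scaling laws at weak coupling.

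Let $U_e\in SU(n)$ and $E_e\in\mathfrak g=\mathfrak{su}(n)$ be attached to the links $e$ of a torus $(\mathbb Z/L\mathbb Z)^d$. With the Wilson action $S=g^{-2}\sum_p\operatorname{Re}\operatorname{tr}(1-U_p)$, we consider

$$
dU_e=gE_eU_e\,dt,\qquad dE_e=-\nabla_eS\,dt-\gamma E_e\,dt+\sqrt{2\gamma}\,dW_e. \tag{1.1}
$$

Time is normalised so that long free waves have speed one. HMC runs (1.1) with $\gamma=0$ and resamples $E$ after each trajectory. We disregard integration errors.

A diffusive bound is easy at large friction. The difficulty is small or zero friction, where the slowing down must come from the Hamiltonian flow itself. The mechanism is known in thermal field theory: short waves carry colour charge and form a plasma with frequency of order $g$, which resists changes of long magnetic modes. This was found perturbatively in [BMS95, ASY97, Arn97]. We give it a non-perturbative form by showing that the averaged electric field is, up to a small error, $g^{-1}$ times the time derivative of a current.

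Our results are the following.

- Theorem 3.1 shows that a mode of wavelength $\ell$ needs time $\ell+g\ell^2$ to decorrelate, for every friction and every trajectory length. Free-field scaling therefore breaks down at $\ell=1/g$. This includes $SU(3)$ in four dimensions.
- The bound is sharp. With friction $g+1/\ell$, the mode loses a fixed fraction of its autocorrelation within a time of that order.
- No hypothesis on the Gibbs measure is needed. The equilibrium estimates are proved in Section 2, uniformly in $L$.

The theorem covers $g^{-1+\delta}\le\ell\le g^{-1-\delta}$ for a small $\delta>0$. The four-dimensional continuum limit would require $\ell$ to be exponentially large in $g^{-2}$. In that regime the conjecture remains open.

## 2. Preliminaries

**Condition 2.1** (Lattice and scale (L)).

- (L1) *Lattice:* $d\ge3$, $n\ge2$, $L$ is even and $0<g\le g_0$.
- (L2) *Scale:* $\ell$ is a power of two, $g^{-1+\delta}\le\ell\le g^{-1-\delta}$ and $L\ge20\ell$.

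**Notation 2.2.** Constants $c,C$, and those implicit in $\lesssim$, depend only on $d$ and $n$. For random variables, $\|\cdot\|$ and $O(\cdot)$ refer to the $L^2$-norm in equilibrium. The symbol $o(1)$ refers to $g\to0$.

We use a power of two $r\asymp g^{-\eta}$, and put $\varepsilon=r^{-1/8}$ and $\rho=r^{\eta'}$. The numbers $\eta,\eta',\delta,g_0$ are chosen in this order, each sufficiently small. Thus $g^cr^C$, $\varepsilon\rho^C$ and $\rho^{-c}g^{-C\delta}$ are small for the finitely many exponents that occur.

### 2.1. Hilbert space setting

Matrices carry the inner product $\langle M,M'\rangle=\operatorname{Re}\operatorname{tr}M^\dagger M'$. Let $\operatorname{pr}$ be the orthogonal projection onto $\mathfrak g$, and let $(T^a)$ be an orthonormal basis of $\mathfrak g$. For $\alpha=(e,a)$, let $\nabla_\alpha$ be the derivative along $U_e\mapsto e^{tgT^a}U_e$, and put $\partial_\alpha=\partial/\partial E_\alpha$.

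In equilibrium $U$ has density proportional to $e^{-S}$, and $E$ is an independent standard Gaussian. The generator of (1.1) is $X-\gamma\mathcal N$, where

$$
X=\sum_\alpha\big(E_\alpha\nabla_\alpha-(\nabla_\alpha S)\partial_\alpha\big),\qquad \mathcal N=\sum_\alpha(E_\alpha-\partial_\alpha)\partial_\alpha .
$$

Here $X$ is antisymmetric and $\mathcal N$ is symmetric. For a vector field $Z$ put $\nabla^*Z=\sum_\alpha(Z^\alpha\nabla_\alpha S-\nabla_\alpha Z^\alpha)$.

Write $e=(x,i)$ for the link from $x$ to $x+e_i$. Put $F_p=g^{-1}\operatorname{pr}U_p$ and $F_{ik}=-F_{ki}$. The covariant difference is $D_if(x)=U_{x,i}\cdot f(x+e_i)-f(x)$, where $U$ acts by conjugation on $\mathfrak g$-valued fields. With $(DZ)_{ki}=D_kZ_i-D_iZ_k$, differentiating a plaquette gives

$$
\langle\nabla S,Z\rangle=\sum_p\langle(DZ)_p,F_p\rangle. \tag{2.1}
$$

**Lemma 2.3** (Bochner formula). *For smooth $Z$,*

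$$
\|\nabla^*Z\|^2=\mathbb E\sum_{\alpha,\beta}\Big(\nabla_\alpha Z^\beta\nabla_\beta Z^\alpha+Z^\alpha Z^\beta\nabla_\alpha\nabla_\beta S+Z^\beta[\nabla_\alpha,\nabla_\beta]Z^\alpha\Big). \tag{2.2}
$$

*If $w$ is a polynomial of bounded degree in $E$, then $\|Xw\|\lesssim\|w\|+\|\nabla w\|$.*

*Proof.* Expand $\mathbb E\langle Z,\nabla\nabla^*Z\rangle$ and integrate the term containing $\nabla_\alpha S$ by parts. This gives (2.2).

The matrix $\nabla_\alpha\nabla_\beta S$ is bounded and has finite range. The commutator vanishes for distinct links, and on a single link it is $g$ times a derivative. Hence $\|\nabla^*Z\|\lesssim\|Z\|+\|\nabla Z\|$.

Finally $X=\partial^*\nabla-\nabla^*\partial$, and the Gaussian gradient and divergence are bounded on polynomials of bounded degree. ∎

We also use a simple orthogonality. Suppose that $Q_x$ has mean zero in $E$ and involves only the momenta within distance $R$ of $x$. Then

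$$
\Big\|\sum_xQ_x\Big\|^2\lesssim R^d\sum_x\|Q_x\|^2. \tag{2.3}
$$

### 2.2. Equilibrium estimates

**Lemma 2.4** (Small plaquettes). *Outside an event whose probability is smaller than every power of $g$, all plaquettes in a given cube of side $10\ell$ satisfy $|U_p-1|\le g\log(1/g)$.*

*Proof.* Let $S_Q$ be the action of a unit cube. Each plaquette lies in $2^{d-2}$ such cubes. The chessboard estimate [FILS78] for reflections in lattice hyperplanes gives
$$\mathbb E\exp(2^{2-d}S_Q)\le(\mathbb Ee^{S})^{1/L^d}.$$
Restricting all links to $|U_e-1|\le g$ bounds the partition function from below, so the right side is at most $g^{-C}$. Apply Markov's inequality and a union bound. ∎

All coefficients below are bounded by $g^{-C}$, so we ignore this exceptional event from now on.

Let $W(R,T)=\mathbb E|U_{\partial Q}-1|^2$ for an $R\times T$ rectangle $Q$. The next lemma is a variant of the inequalities of E. Seiler and C. Bachas [Sei78, Bac86].

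**Lemma 2.5** (Subadditivity). *If $m$ is even and $km\le L/2$, then $W(R,km)\le kW(R,m)$.*

*Proof.* Let $V_a$ be the holonomy that goes up the left side to height $am$, then across, and then down the right side. Put $I_a=V_{a+1}-V_a$. Then $W(R,km)=\|\sum_{a<k}I_a\|^2$ and $\|I_a\|^2=W(R,m)$.

For $a<b$, move both base points to height $(a+b+1)m/2$. This preserves $\langle I_a,I_b\rangle$ and makes $-I_a$ the mirror image of $I_b$. Given the links in the mirror plane and its antipode, the two halves of the torus are independent and are mirror images in law. Hence $\mathbb E\langle I_a,I_b\rangle\le0$. ∎

On $\mathbb Z^d$, let $\mathrm d$ be the exterior difference and $\Delta=\mathrm{dd}^*+\mathrm d^*\mathrm d$. Its symbol is $\omega(p)^2=\sum_i4\sin^2(p_i/2)$. Define polynomials in $\Delta$ by
$$H_m=(1-\Delta/4d)^m,\qquad \Delta G_m=1-H_m .$$

**Definition 2.6** (Maxwell theory and densities). In *Maxwell theory*, $F$ is the $\mathfrak g$-valued Gaussian two-form with covariance $P=\mathrm d\Delta^{-1}\mathrm d^*$, and $E$ is independent white noise. The derivation given by $X_0F=\mathrm dE$ and $X_0E=-\mathrm d^*F$ preserves this law.

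A *density* $c$ is a $\mathfrak g$-valued polynomial in finitely many $F_p,E_e$ that is equivariant under conjugation. In Maxwell theory, $c(x)$ is its translate by $x$.

Let $\mathrm{ax}(x,y)$ be the path from $x$ to $y$ that follows the coordinate directions in order. Let $F^x,E^x$ be the fields transported to $x$ along these paths. In the gauge theory, $c(x)$ means the translated polynomial evaluated at $(F^x,E^x)$.

In the axial gauge at $x$ we have $U_e=e^{gA_e}$, where $A$ is to leading order linear in $F^x$. For densities with range and coefficients at most $r^C$, Taylor expansion and (2.1) give

$$
Xc=X_0c+gX_1c+O(g^{3/2}), \tag{2.4}
$$

where $X_1$ raises the degree by one. Changing the root of the axial gauge has an expansion of the same kind.

The Gaussian approximation of the free energy is due to S. Chatterjee [Cha16]. We need a local version.

**Proposition 2.7** (Local Gaussian law). *Let $Q$ be a polynomial of bounded degree in $(F^x,E^x)$ with range and coefficients at most $r^C$. Then $\mathbb EQ$ differs from its Maxwell value by $O(r^{-4})$.*

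*Proof.* Work within distance $R=g^{-\eta_0}$ of $x$, for a small $\eta_0$. There $F^x=\mathrm dA+O(gR^C)$. Let $m=\lfloor R/10\rfloor$, let $p$ lie within distance $R/2$, and put $\phi=\mathrm d^*G_m1_p$. Then

$$
F^x_p=\sum_{p'}(\mathrm d\phi)_{p'}F^x_{p'}+(H_mF^x)_p+O(gR^C).
$$

Averaging the random walk kernel $H_m$ over $k$ consecutive translates changes it by $O(km^{-1/2})$ in $\ell^1$. The sum of $F^x$ over a $1\times k$ strip $Q$ is $g^{-1}(U_{\partial Q}-1)+O(gR^C)$. For even $k$, Lemma 2.5 bounds its norm by $Ck^{1/2}\log(1/g)$. Taking $k\asymp m^{1/3}$ gives $\|(H_mF^x)_p\|\lesssim m^{-1/6}\log(1/g)$.

Now integrate by parts along the vector field that equals $\phi T^a$ in the axial gauge. Its divergence is $O(gR^C)$, and it moves $F^x$ by $\mathrm d\phi\,T^a+O(gR^C)$. Also $\mathrm d\phi=P1_p+O(m^{-d/2})$ pointwise. By (2.1), every monomial $Q$ of bounded degree satisfies

$$
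\mathbb E\big[F_p^{x,a}Q\big]=\sum_{p'}P(p,p')\,\mathbb E\big[\partial Q/\partial F_{p'}^{x,a}\big]+O(R^{-1/7}).
$$

This is Wick's recursion. The field $E^x$ is exactly Gaussian and independent of $U$. Induct on the degree and take $\eta\ll\eta_0$. ∎

For $z=\sum_j2^jz_j$ with $z_j\in\{0,1\}^d$, the *binary path* $\mathrm{bi}(x,x+z)$ consists of axial paths with displacements $z_0,2z_1,4z_2,\dots$. We call these its *steps*.

**Corollary 2.8** (Flatness). *A loop of diameter $R\le9\ell$ made of boundedly many axial and binary paths satisfies*

$$
\|U(\mathrm{loop})-1\|\lesssim gR\min(R,r)^{-1/3}.
$$

*For $R\lesssim r$ the bound also holds in $L^4$.*

*Proof.* Consider first a rectangle. Its Maxwell flux has variance $O(R\log 2R)$, so Proposition 2.7 settles the case $R\lesssim r$.

For larger $R$, divide both sides by $r$ with remainder and apply Lemma 2.5 in each direction. This gives $W\lesssim(R/r)^2g^2r^{4/3}$.

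A general loop is a product of conjugates of rectangles, with boundedly many at each dyadic scale up to $R$. Sum over the scales. ∎

### 2.3. Frames and their connection

We construct a frame that is almost parallel on scale $\ell$. The construction combines dyadic averaging, cf. [Che19], with a spectral projection as in the Laplacian gauge [VW92].

Let $z$ be uniform in $[0,\ell)^d$ and put
$$\mathsf Mf(x)=\mathrm{avg}_z\,U(\mathrm{bi}(x,x+z))f(x+z).$$
Step $j$ starts at a uniform point of a cube of side $2^j$, so it contains a given link with probability $O(2^{j(1-d)})$. The whole path therefore contains $e$ with probability $O(\kappa(e-x))$, where $\kappa(z)=(1+|z|)^{1-d}$. Since $d\ge3$,
$$\sum_{|z|>R}\kappa(z)^2\lesssim R^{-1}.$$

To compare the averages at $x$ and $x+2^ke_i$, pair $z$ with $z-2^ke_i$ modulo $\ell$. Let $j\ge k$ be the first position at which the $i$-th coordinate of $z$ has binary digit one. A given $j$ has probability $2^{k-j-1}$, and with probability $2^k/\ell$ there is none. The paired paths merge after step $j$. Together with the segment from $x$ to $x+2^ke_i$ they form a loop $\mathfrak l_z$ of diameter $O(2^j)$, which we orient along that segment.

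**Definition 2.9** (Local potentials). Let $R$ be dyadic and take $k=0$. Let $\mathcal A_i^R(x)$ be the average of $1_{\{2^j<R\}}$ times the flux of $F$ through $\mathfrak l_z$, with fixed spanning surfaces. Let $\mathcal A_0^R(x)$ be the average sum of $E$ over the steps with $2^j<R$.

These are linear densities. In Maxwell theory they converge as $R\to\infty$ to limits $\mathcal A_i,\mathcal A_0$, with error $O(R^{-1/3})$.

Let $B=[0,8\ell)^d$, and let $\mathcal H=L^2(B;\mathbb C^n)$ with normalised counting measure. The field $s_0(y)=U(\mathrm{bi}(0,y))^{-1}$ is an isometry $\mathbb C^n\to\mathcal H$. Let $K$ be the Hermitian part of the operator with kernel $U(\mathrm{ax}(y,y'))$, and put
$$\Theta=\|K-s_0s_0^\dagger\|_{\rm HS}^2 .$$

Fix $c_0=10^{-3}$ and a smooth cutoff $\vartheta$ that equals one on $[0,c_0]$ and vanishes beyond $2c_0$. Put $\theta=\vartheta(\Theta)$, $\tilde\theta=\vartheta(\Theta/4)$ and $\mathcal B=\{\Theta>2c_0\}$.

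On the support of $\tilde\theta$, the spectral projection $\Pi$ of $K$ for $(1/2,\infty)$ has rank $n$. Put $\xi=\Pi s_0(s_0^\dagger\Pi s_0)^{-1/2}$. Adjoin an independent Haar variable $h\in U(n)$ and define

$$
s=\tilde\theta\,(\mathsf M\xi)h,\qquad \Gamma^a(x)=\operatorname{pr}\big(s(x)T^as(x)^\dagger\big).
$$

Links near the origin rotate the whole frame $\xi$. To remove this effect, we lift $\nabla_\alpha$ horizontally by letting it act on $h$ as

$$
\nabla_\alpha h=-\tilde\theta\,(\xi^\dagger\nabla_\alpha\xi)h .
$$

From now on $\nabla$ and $X$ denote the lifted operators. They are unchanged on functions that do not depend on $h$. The lifted fields are divergence-free, so (2.2) still holds. Their commutators acquire a vertical term $\mathcal R_{\alpha\beta}$.

**Lemma 2.10** (Properties of the frame). *We have $\mathbb P(\Theta>c_0)\lesssim\varepsilon^4$ and $\|\nabla\theta\|\lesssim g\varepsilon$. For $x\in[\ell,5\ell]^d$ and $\Gamma=\Gamma^a$ the following hold.*

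*(a) $|s(x)|\lesssim1$ and $\|s(x)-s_0(x)h\|\lesssim\varepsilon$.*

*(b) $|\nabla_es(x)|\lesssim g\kappa(e-x)+g\kappa(e)1_{\mathcal B}$, and $|\nabla^2s(x)|_{\rm HS}\lesssim g^2\ell^{1/2}$.*

*(c) For $\alpha,\beta$ on links $e,e'$, we have $|\mathcal R_{\alpha\beta}|\le g^2\mathsf p(e,e')$. Here $\mathsf p$ is deterministic and symmetric, $\mathsf p(e,e')\lesssim\kappa(e)$ and $\sum_{e'}\mathsf p(e,e')\lesssim\ell\kappa(e)$.*

*(d) $\|U(\mathrm{ax}(x,x+re_i))s(x+re_i)-s(x)\|\lesssim gr\varepsilon$.*

*(e) Up to errors $O(g\varepsilon)$,*

$$
D_i\Gamma=g[\mathcal A_i^r,\Gamma],\qquad X\Gamma=g[\mathcal A_0^r,\Gamma],\qquad X^2\Gamma=g[X_0\mathcal A_0^r,\Gamma].
$$

*Proof.* Put $\varepsilon_0=g\ell r^{-1/3}\le\varepsilon^2$ and $f=\tilde\theta\xi$. Corollary 2.8 gives $\mathbb E\Theta\lesssim\varepsilon_0^2$ and $\|Ks_0(y)-s_0(y)\|\lesssim\varepsilon_0$.

With $K^{-1}$ taken on the range of $\Pi$, we have $\xi=K(K^{-1}\xi)$ and $|K^{-1}\xi-s_0|_{\mathcal H}\lesssim\Theta^{1/2}$. Since $K$ has a bounded kernel, $\|f(y)-s_0(y)\|\lesssim\varepsilon_0$. A further use of Corollary 2.8 yields

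$$
\|U(\mathrm{bi}(x,y))f(y)-s_0(x)\|\lesssim\varepsilon_0. \tag{2.5}
$$

This proves (a) and the probability bound.

Write $\Pi$ as a contour integral of
$$(\zeta-K)^{-1}=\zeta^{-1}+\zeta^{-2}K+\zeta^{-2}K(\zeta-K)^{-1}K .$$
The last two terms have bounded kernels. Derivatives of $\Theta$, $s(x)$ and the connection are therefore bounded by averages over paths $\mathrm{bi}(x,y)$, $\mathrm{bi}(0,y)$ and $\mathrm{ax}(y,y')$, whose free endpoints have bounded density. Paths of the first kind occur only for $s(x)$.

Each derivative at a link $e$ contributes $g$ times the indicator that $e$ lies on one of these paths. The three probabilities are $O(\kappa(e-x))$, $O(\kappa(e))$ and $O(\ell^{1-d})$, and each path has length $O(\ell)$. This gives (c), the bound on $\nabla^2s$, the bound on $\nabla\theta$, and the bound on $\nabla s$ on $\mathcal B$.

Off $\mathcal B$, the choice of connection gives
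$$\nabla_\alpha(\xi h)=(1-\Pi)(\nabla_\alpha\xi)h=(\nabla_\alpha\Pi)\xi h .$$
The paths $\mathrm{bi}(0,y)$ are not differentiated in this expression, which completes (b).

By (c), $|\mathcal R|_{\rm HS}\lesssim g^2\ell^{1/2}$. Hence the bound in Lemma 2.3 extends to polynomials of bounded degree in $E,h,\bar h$.

For (d), use the pairing of paths with $2^k=r$. Merging pairs contribute at most $\sum_j(r/2^j)g2^jr^{-1/3}\lesssim gr^{2/3}\log\ell$. By (2.5), the other pairs contribute $O(r\varepsilon_0/\ell)$.

For $k=0$, the pairs with $2^j\ge r$ and the non-merging pairs contribute $O(g\varepsilon)$ to $D_is$ in the same way. The remaining terms are
$$(U(\mathfrak l_z)-1)\,U(\mathrm{bi}(x,x+z))f(x+z)h .$$
Replace the factors after the first by $s(x)$. By (2.5) and the $L^4$-bound, the total error is $O(\sum_j2^{-j}g2^{2j/3}\varepsilon_0^{1/2})$. Expanding $U(\mathfrak l_z)$ then gives $D_is=g\mathcal A_i^rs+O(g\varepsilon)$.

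Similarly $Xs=g\mathcal A_0^rs+O(g\varepsilon)$. Indeed, the steps with $2^j\ge r$ contribute $O(gr^{-1/2})$, the term $X\Pi$ contributes $O(g\ell^{-1/2})$, and $\mathcal B$ contributes $O(g\varepsilon)$. The short steps are handled by (2.5).

The first two formulas in (e) follow. The remainder in the second has gradient $O(g^2\ell^{1/2}+g^2r^C)$. Apply $X$ to that formula and use Lemma 2.3 to obtain the third. ∎

## 3. Diffusive scaling of the molecular dynamics

A *profile* is a one-form $\psi(x)=\ell^{-d/2}\Psi(x/\ell)$ with a fixed $\Psi\in C_c^\infty((2,4)^d;\mathbb R^d)$. Choose one with $\operatorname{div}\Psi=0$ and $\int|\Psi|^2=1$, and define

$$
Y=\frac1{g\ell r}\sum_{x,i}\psi_i(x)\operatorname{pr}\Big(s(x)^\dagger U(\mathrm{ax}(x,x+re_i))\,s(x+re_i)\Big),\qquad \mathcal O=\theta\cos|Y| .
$$

Thus $Y$ is a transverse mode of the gauge potential in the frame $s$, normalised as for a free field. Gauge transformations and changes of $h$ act on $Y$ by conjugation. Hence $\mathcal O$ is a smooth gauge-invariant function of the links in $B$, and $|\mathcal O|\le1$.

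**Theorem 3.1** (Crossover to diffusive scaling). *There are $\delta,g_0,C>0$, depending only on $d$ and $n$, with the following property. Assume (L), put $\tau=\ell+g\ell^2$, and start the dynamics in equilibrium.*

*(i) $\operatorname{Var}\mathcal O\ge1/C$ and $1/C\le\ell\,\|\nabla\mathcal O\|\le C$.*

*(ii) For every $\gamma\ge0$ and $t\ge0$, the solution of (1.1) satisfies*

$$
\mathbb E|\mathcal O(t)-\mathcal O(0)|^2\le Ct/\tau .
$$

*The same holds for $m$ steps of HMC with any trajectory length $T$, where $t=mT$. The lengths may also be independent and identically distributed with mean $T$.*

*(iii) For $\gamma=g+1/\ell$ there is $t\le C\tau$ with $\mathbb E|\mathcal O(t)-\mathcal O(0)|^2\ge1/C$.*

**Remark 3.2.** By (i), the observable has speed of order $1/\ell$, so ballistic motion would decorrelate it in time $\ell$. By (ii), its normalised autocorrelation is at least $1-C't/\tau$. At $\ell\asymp g^{-1-\delta}$, the actual time exceeds the ballistic one by a factor of order $g^{-\delta}$.

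### 3.1. The gradient of the mode

**Lemma 3.3.** *Let $\psi\Gamma^a$ be the vector field with value $\psi_i(x)\Gamma^a(x)$ on the link $(x,i)$. Then*

$$
\big\|1_{\mathcal B^c}\,(\ell\nabla Y^a-\psi\Gamma^a)\big\|\lesssim(1+g\ell)\varepsilon .
$$

*Proof.* Differentiating the straight holonomy in $\ell Y^a$ gives $\psi\Gamma^a+O(gr+r/\ell)$, because $\|D_is\|\lesssim g$.

Since $\operatorname{pr}M^\dagger=-\operatorname{pr}M$, the derivatives of the two frames combine to
$$(gr)^{-1}\operatorname{pr}\sum_x(\nabla_\alpha s(x))^\dagger V(x),$$
where

$$
V(x)=\sum_i\Big(\psi_i(x)U(\mathrm{ax}(x,x+re_i))s(x+re_i)-\psi_i(x-re_i)U(\mathrm{ax}(x,x-re_i))s(x-re_i)\Big).
$$

Lemma 2.10(d) and $\operatorname{div}\Psi=0$ give $\|V(x)\|\lesssim\ell^{-d/2}(gr\varepsilon+r^2/\ell^2)$. Use Lemma 2.10(b) and $\sum_{x\in B}\kappa(e-x)\lesssim\ell$. Off $\mathcal B$, each of the $O(\ell^d)$ components is then $O(g\ell\varepsilon\,\ell^{-d/2})$. ∎

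### 3.2. The colour current

Let $\pi=\mathrm dE$, and let $\sigma_i$ be translation by $e_i$. For two-forms write $[f,f']=\sum_{k<l}[f_{kl}(0),f'_{kl}(0)]$. Define the densities

$$
a_i=2[\pi,\sigma_i\pi],\qquad b_i=[F,\sigma_i\pi],\qquad j_i=a_i-X_0b_i=[\pi,\sigma_i\pi]+[F,\sigma_i\mathrm{dd}^*F].
$$

We have $X_0j_i=[F,\sigma_i\mathrm{dd}^*\pi]-[\mathrm{dd}^*F,\sigma_i\pi]$. Since $\mathrm{dd}^*$ is symmetric, this is the lattice divergence of densities $f_{ik}$, each a finite combination of brackets $[F_p,\pi_{p'}]$. So $j$ is conserved in Maxwell theory. In the gauge theory, (2.4) gives a fixed cubic density $c_i$ with

$$
X(a_i-Xb_i)=\sum_kD_k^*f_{ik}+g\,c_i+O(g^{3/2}). \tag{3.1}
$$

Define

$$
\mathcal C_i^R=c_i-\sum_k[\mathcal A_k^R,f_{ik}]-[\mathcal A_0^R,a_i-2X_0b_i]+[X_0\mathcal A_0^R,b_i].
$$

For $\alpha=((x_\alpha,k),b)$ and a density $c$, put
$$c^\sharp_\alpha=\sum_{|x-x_\alpha|\le2\rho}\partial_\alpha c(x).$$
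In the gauge theory we evaluate this polynomial in the axial gauge at $x_\alpha$.

Lemma A.1 supplies a matrix $\Lambda$, independent of $g$, and cubic densities $q_i$. They are odd in $E$, have range at most $\rho$ and coefficients at most $\rho^C$, and satisfy

$$
\big\|(\mathcal C_i^r-X_0^2q_i)_\alpha^\sharp-\Lambda_{ik}T^b\big\|\lesssim\rho^{-c} \tag{3.2}
$$

in Maxwell theory. By Proposition 2.7, the same bound holds in the gauge theory.

Fix $\Gamma=\Gamma^a$ and write $\mathcal W_\psi[c]=\sum_{x,i}\psi_i(x)\langle\Gamma(x),c_i(x)\rangle$. Put $b'=b+gq$ and

$$
w=\mathcal W_\psi[a]-X\mathcal W_\psi[b'].
$$

To leading order this is the averaged current. We use this form because both $a$ and $b'$ have mean zero in $E$.

**Proposition 3.4** (Plasma equation). *For every profile $\psi$ we have $\|w\|+\|\partial w\|\lesssim1$ and*

$$
\big\|Xw-g\,\mathcal W_\psi[\Lambda E]\big\|\lesssim1/\ell .
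$$

*Proof.* The first bound follows from (2.3) and Lemma 2.3.

For the second, the product rule gives

$$
Xw=\mathcal W_\psi[X(a-Xb')]+\sum_{x,i}\psi_i(x)I_i(x),\qquad I_i=\langle X\Gamma,a_i-2Xb_i'\rangle-\langle X^2\Gamma,b_i'\rangle .
$$

Insert (3.1) and sum the divergence by parts. The term in which the difference falls on $\psi$ is $O(1/\ell)$ by (2.3). The other term is $\sum\psi_i\langle D_k\Gamma,f_{ik}\rangle$.

The expression still to be estimated is odd in $E$. By the Gaussian Poincaré inequality, it suffices to bound its derivatives $\partial_\alpha$ in $\ell^2(\alpha)\otimes L^2$. Call $x$ *near* if $|x-x_\alpha|\le2\rho$, and *far* otherwise.

*Far points.* Only $I_i(x)$ depends on $E_\alpha$. Since $[\partial_\alpha,X]=\nabla_\alpha$,

$$
\partial_\alpha I_i=\langle\nabla_\alpha\Gamma,a_i\rangle-2X\langle\nabla_\alpha\Gamma,b_i'\rangle-\sum_\beta E_\beta\langle[\nabla_\alpha,\nabla_\beta]\Gamma,b_i'\rangle .
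$$

Sum against $\psi$ over the far points. Apply Lemma 2.3 to the middle sum, and then apply (2.3) to all three. In the last sum, the factor linear in $E$ does not depend on $x$ and is first separated by Gaussian hypercontractivity.

By Lemma 2.10(b) and (c), the squared norms summed over $\alpha$ are at most

$$
Cg^2\Big(\sum_{|z|>2\rho}\kappa(z)^2+\mathbb P(\mathcal B)^{1/2}\Big)+Cg^4\ell\lesssim g^2/\rho .
$$

*Near points.* Insert Lemma 2.10(e) and (2.4), and use $\langle[A,\Gamma],M\rangle=-\langle\Gamma,[A,M]\rangle$. The summand at $x$ becomes

$$
g\sum_i\psi_i(x)\big\langle\Gamma(x),(\mathcal C_i^r-X_0^2q_i)(x)\big\rangle+O(g\varepsilon\rho^C\ell^{-d/2}).
$$

The error has bounded degree in $E$, so it may be differentiated.

Move the root of the axial gauge to $x_\alpha$, and replace $\Gamma(x)$ and $\psi(x)$ by their values there. This adds an error of at most the same size. By (3.2), the derivative of the near sum is

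$$
g\sum_i\psi_i(x_\alpha)\Lambda_{ik}\langle\Gamma(x_\alpha),T^b\rangle+O(g\rho^{-c}\ell^{-d/2}).
$$

The main term equals $g\,\partial_\alpha\mathcal W_\psi[\Lambda E]$. Only $O(\ell^d)$ indices $\alpha$ have near points in the support of $\psi$. The total error is therefore $O(g\rho^{-c})$, and $g\rho^{-c}\le1/\ell$. ∎

We still have to show that $Y$ fluctuates on a scale at least one, and that $\Lambda\ne0$. Both facts follow from the next construction.

### 3.3. A shift with small Fisher information

The plain shift $\psi\Gamma$ also displaces the short waves, and (2.2) bounds its divergence only by $C(g+1/\ell)$. We correct it as follows. Put

$$
v_i=\sum_k[\mathcal A_k^r,F_{ki}]-[\mathcal A_0^r,E_i].
$$

Lemma A.2 supplies densities $z_i$, of range at most $\rho$, that are combinations of brackets $[F_p,E_e]$ with coefficients at most $\rho^C$. They satisfy
$$v+X_0z=u+u',$$
where $u$ is quadratic in $F$ and $u'$ is quadratic in $E$. In Maxwell theory, for every finitely supported $\phi$,

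$$
\Big\|\sum_x\phi(x)u_i(x)\Big\|\lesssim\rho^{-c}|\phi|_2,\qquad \|(u_i')^\sharp_\alpha\|\lesssim1. \tag{3.3}
$$

For a one-form $\phi$ supported in $[3\ell/2,9\ell/2]^d$, define the vector field $Z_\phi$ by $\langle Z_\phi,E\rangle=\mathcal W_\phi[E+gz]$. Then

$$
X\langle Z_\phi,E\rangle=-\nabla^*Z_\phi+Q_\phi,
$$

where $Q_\phi$ lies in the second Wiener chaos of $E$.

**Proposition 3.5** (Absence of a mass term). *For every profile $\psi$ we have $\|\nabla^*Z_\psi\|\lesssim1/\ell$ and $\|Q_\psi\|\lesssim g$.*

*Proof.* **Step 1: the second chaos.** The near and far argument of Proposition 3.4 applies. A far point now contributes only $\psi_i\langle\nabla_\alpha\Gamma,E_i+gz_i\rangle$. We obtain

$$
\partial_\alpha Q_\psi=g\sum_i\psi_i(x_\alpha)\langle\Gamma(x_\alpha),(u_i')^\sharp_\alpha\rangle+o(g)\quad\text{in }\ell^2(\alpha)\otimes L^2. \tag{3.4}
$$

Together with (3.3), this bounds $Q_\psi$.

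**Step 2: closed forms with small support.** Let $\mathrm d\phi=0$ and $|\phi|\lesssim1$. Suppose that $\phi$ has Lipschitz constant $O(1/R)$ and is supported in a cube of side $O(R^2)$, where $R$ is a fixed power of $\rho$. We have

$$
(D(\phi\Gamma))_{ki}=(\mathrm d\phi)_{ki}\Gamma+\phi_i(x+e_k)D_k\Gamma-\phi_k(x+e_i)D_i\Gamma. \tag{3.5}
$$

The first term vanishes. By (2.1) and Lemma 2.10(e), $-\nabla^*Z_\phi$ equals $g\mathcal W_\phi[u]$ up to two errors. One is $O(g\varepsilon R^C)$. The other pairs $g[\mathcal A_k^r,F_{ki}]$ with differences of $\phi$.

Transport everything to one point of the cube. Proposition 2.7, (3.3) and (A.1) give

$$
\|\nabla^*Z_\phi\|^2\lesssim g^2R^{2d}(\rho^{-2c}+R^{-2}). \tag{3.6}
$$

**Step 3: locality of the quadratic form.** We claim that, for general $\phi$,

$$
\|\nabla^*Z_\phi\|^2=\sum_{e,e'}\mathsf B(e,e')\phi_e\phi_{e'}+O\big(|\mathrm d\phi|_2^2+g\varepsilon\rho^C|\mathrm d\phi|_2|\phi|_2\big), \tag{3.7}
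$$

with a symmetric kernel that satisfies

$$
\sum_{e'}|\mathsf B(e,e')|\min\Big(1,\frac{1+|e-e'|}R\Big)\lesssim g^2\rho^CR^{-1/2},\qquad1\le R\le\ell. \tag{3.8}
$$

Use (2.2). By Lemma 2.10(b), its first term has kernel $O(g^2\rho^C\kappa(e-e')^2)$, because the links involved are at distance of order $\ell$ from the origin. Its third term has a part of range $O(\rho)$ and size $O(g^2\rho^C)$, and a vertical part with row sums $O(g^2\rho^C\ell^{2-d})$. All these kernels satisfy (3.8).

The Hessian term at a plaquette is

$$
-\operatorname{Re}\operatorname{tr}\big((DZ)_p^2U_p\big)+g\Big\langle\sum_{m<m'}\pm[Z_m,Z_{m'}],F_p\Big\rangle,
$$

where $Z_1,\dots,Z_4$ are the values on its links, transported to its base point. Each $Z_m$ is a multiple of $\Gamma$ plus a local linear function of $\phi$ with coefficients $O(g\rho^C)$. So the commutator term also satisfies (3.8).

By (3.5), $DZ=(\mathrm d\phi)\Gamma+V$, where $V$ is local and linear in $\phi$ with coefficients $O(g\rho^C)$. Up to $O(g\varepsilon\rho^C)$, these coefficients are brackets with $\Gamma$. This follows from Lemma 2.10(e) and the form of $z$. Since $\langle\Gamma,[M,\Gamma]\rangle=0$, the mixed term is covered by the error in (3.7). The term quadratic in $V$ is included in $\mathsf B$. This proves the claim.

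**Step 4: comparison.** Put $\mathsf m_{ik}(x)=\sum_{x'}\mathsf B((x,i),(x',k))$. Fix a smooth bump $\chi$ and a unit vector $\nu\in\mathbb R^d$. For $\varphi\in\{0,\pi/2\}$, test with

$$
\phi=\mathrm d\Big(R\,\chi\big(\tfrac{x-x_0}{R^2}\big)\sin\big(\tfrac{\nu\cdot x}R+\varphi\big)\Big)=\chi\big(\tfrac{x-x_0}{R^2}\big)\,\nu\cos\big(\tfrac{\nu\cdot x}R+\varphi\big)+O(1/R).
$$

Add the two resulting estimates (3.6), and use (3.7) and (3.8). If $R$ is a sufficiently large power of $\rho$, this gives

$$
R^{-2d}\sum_x\chi\big(\tfrac{x-x_0}{R^2}\big)^2\,\nu\cdot\mathsf m(x)\nu\le Cg^2\rho^{-2c}.
$$

Apply this in the direction of $\psi(x_0)$, multiply by $|\psi(x_0)|^2$, and sum over $x_0$. Since $\psi$ varies on the scale $\ell\gg R^2\rho^C$, we obtain $\sum_x\psi\cdot\mathsf m\psi\le Cg^2\rho^{-2c}$.

Finally use (3.7) for $\psi$ and (3.8) at scale $\ell$. This yields $\|\nabla^*Z_\psi\|^2\lesssim\ell^{-2}+g^2\rho^{-2c}\lesssim\ell^{-2}$. ∎

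**Lemma 3.6** (The plasma coefficient). *We have $\Lambda=\lambda\,\mathrm{Id}$ with $\lambda=2n(d-1)$.*

*Proof.* As $\Lambda$ is a fixed matrix, we may compute it by taking $\ell\asymp g^{-1-\delta}$ and letting $g\to0$. For profiles $\psi$ and $\psi'$, antisymmetry gives

$$
\mathbb E\big[\langle Z_{\psi'},E\rangle Xw\big]=\mathbb E\big[(\nabla^*Z_{\psi'})w\big]-\mathbb E\big[Q_{\psi'}w\big].
$$

By Proposition 3.4 and $|\Gamma|^2=1+O(\varepsilon)$, the left side is $g\sum_{x,i,k}\psi_i\Lambda_{ik}\psi_k'+o(g)$. The first term on the right is $O(1/\ell)=o(g)$.

The second $E$-chaos of $w$ is $\mathcal W_\psi[a/2]+O(g\rho^C)$. Thus (3.4) gives

$$
\mathbb E[Q_{\psi'}w]=g\sum_{x,i,k}\psi_i\psi_k'\langle\!\langle u_k',j_i\rangle\!\rangle+o(g),
$$

where $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ is the Maxwell covariance per site defined in Appendix A.

Since $j$ is conserved, $\langle\!\langle X_0z,j\rangle\!\rangle=0$. By (3.3), $\langle\!\langle u,j\rangle\!\rangle=o(1)$. Hence $\Lambda_{ik}=-\lim\langle\!\langle v_k,j_i\rangle\!\rangle$, and Lemma A.3 finishes the proof. ∎

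This is where the non-abelian structure enters. For an abelian group the current $j$ vanishes.

### 3.4. Proof of Theorem 3.1

Let $Z^a$ and $w^a$ be built from $\Gamma^a$ and the profile in the definition of $Y$.

**Part (i).** By Lemmas 2.10(a) and 3.3, we have $\ell\langle Z^a,\nabla Y^b\rangle=\delta_{ab}+o(1)$ in $L^1(\mathcal B^c)$. Integrate $\theta\Phi^a(Y)$ by parts along $Z^a$. For bounded Lipschitz $\Phi:\mathfrak g\to\mathfrak g$, Proposition 3.5 gives

$$
\mathbb E[\theta\operatorname{div}\Phi(Y)]\le C\|\Phi\|_\infty+o(1)\operatorname{Lip}\Phi .
$$

Fix $m\in[-1,1]$ and a small $\epsilon>0$. Choose a smooth $2\pi$-periodic function $0\le\zeta\le1$ that equals one where $|\cos t-m|\le\epsilon$ and has mean $\bar\zeta\lesssim\sqrt\epsilon$. Put
$$\Phi(y)=\frac y{|y|}\int_0^{|y|}(\zeta-\bar\zeta)\,dt .$$
Then $\|\Phi\|_\infty\lesssim\sqrt\epsilon$, $\operatorname{Lip}\Phi\lesssim1$ and $\operatorname{div}\Phi\ge\zeta(|y|)-C\sqrt\epsilon$. Therefore

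$$
\mathbb P\big(|\cos|Y|-m|\le\epsilon\big)\le C\sqrt\epsilon+o(1),
$$

uniformly in $m$.

Taking $m=\mathbb E\mathcal O$ bounds the variance from below. Taking $m=\pm1$ gives $\mathbb E\sin^2|Y|\gtrsim1$. Finally, Lemma 3.3 gives $\ell^2\|\nabla\mathcal O\|^2=\mathbb E\sin^2|Y|+o(1)$.

**Part (ii).** We always have $\|\mathcal O(t)-\mathcal O(0)\|\lesssim\min(1,t/\ell)$. This settles the cases $g\ell\le1$, $t\le1/g$ and $t\ge g\ell^2$. Assume that none of them holds.

We use the standard forward and backward martingale decomposition, see [KLO12]. The reversed process has generator $-X-\gamma\mathcal N$. Adding and subtracting the two Itô formulas gives

$$
f(t)-f(0)=\int_0^tXf\,ds+\tfrac12(M-M^*),\qquad 2\gamma\int_0^t\mathcal Nf\,ds=M+M^*,
$$

where $\|M\|^2=\|M^*\|^2=2\gamma t\|\partial f\|^2$.

If $\gamma\ge g$, apply the second identity to $f=X\mathcal O$, for which $\mathcal Nf=f$. Then
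$$\|\mathcal O(t)-\mathcal O(0)\|^2\le2t\|\nabla\mathcal O\|^2/\gamma\lesssim t/(g\ell^2).$$

If $0\le\gamma\le g$, use the corrected observable

$$
\widetilde{\mathcal O}=\theta\cos\Big|Y-\frac1{\lambda g\ell}\sum_aw^aT^a\Big| .
$$

It does not depend on $h$. By Lemma 3.3, Proposition 3.4 and Lemma 3.6, the leading terms in the time derivative of its argument cancel. Hence

$$
\|\widetilde{\mathcal O}-\mathcal O\|+\|\partial\widetilde{\mathcal O}\|\lesssim\frac1{g\ell},\qquad \|X\widetilde{\mathcal O}\|\lesssim g\varepsilon+\frac1{g\ell^2}\lesssim\frac1{g\ell^2}.
$$

The first martingale identity now gives

$$
\|\mathcal O(t)-\mathcal O(0)\|^2\lesssim\frac{1+\gamma t}{(g\ell)^2}+\Big(\frac t{g\ell^2}\Big)^2\lesssim\frac t{g\ell^2}.
$$

For one step of HMC, use the case $\gamma=0$ and average over the trajectory length. The HMC kernel on link fields is reversible. Since $1-x^m\le m(1-x)$ on $[-1,1]$, the spectral theorem gives the bound for $m$ steps.

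**Part (iii).** Let $\Phi$ be the gradient of $y\mapsto\cos|y|$, and put
$$f=\theta\sum_a\Phi^a(Y)\langle Z^a,E\rangle .$$
This function does not depend on $h$ either. As in (i), $\ell\,\mathbb E[f\,X\mathcal O]=\mathbb E\sin^2|Y|+o(1)\gtrsim1$.

By Proposition 3.5 and the product rule, the $E$-mean of $Xf$ is $O(1/\ell)$, and its second chaos is $O(g+1/\ell)=O(\gamma)$. Put $A=\tau^{-1}+\gamma\mathcal N$. Since $\tau=\gamma\ell^2$,

$$
\|A^{1/2}f\|^2+\|A^{-1/2}Xf\|^2\lesssim\gamma .
$$

Let $k$ solve $(A-X)k=X\mathcal O$. Smooth compactly supported functions are a core for the kinetic Langevin generator with a smooth potential on a compact manifold [GM20, Section 3.1]. Therefore $\|A^{1/2}k\|^2=\mathbb E[k\,X\mathcal O]$. It follows that

$$
\ell^{-1}\lesssim\mathbb E[f\,X\mathcal O]=\mathbb E[k\,(A+X)f]\lesssim\gamma^{1/2}\,\mathbb E[k\,X\mathcal O]^{1/2}.
$$

Consequently

$$
\frac1\tau\int_0^\infty e^{-t/\tau}\,\mathbb E|\mathcal O(t)-\mathcal O(0)|^2\,dt=2\tau\,\mathbb E[k\,X\mathcal O]\gtrsim1 .
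$$

Since $|\mathcal O|\le1$, the times $t>C\tau$ contribute less than half of this lower bound when $C$ is large. This proves (iii). ∎

## Appendix A. Computations in Maxwell theory

For densities in the second or third chaos, put

$$
\langle\!\langle c,c'\rangle\!\rangle=(\dim\mathfrak g)^{-1}\sum_x\mathbb E\langle c(0),c'(x)\rangle .
$$

This is an inner product of Fourier symbols at total momentum zero. Lattice divergences have norm zero, and $X_0$ is antisymmetric.

For jointly stationary linear Gaussian fields $f$ and $f'$, Wick's formula gives

$$
\Big\|\sum_x\phi(x)[f(x),f'(x)]\Big\|^2\lesssim|\phi|_2^2\,\|f(0)\|^2\,\sup(\text{spectral density of }f'). \tag{A.1}
$$

**Lemma A.1** (Removal of cubic terms). *There are $\Lambda$ and $q$ as in (3.2).*

*Proof.* Write $c^\flat_\alpha=\sum_x\partial_\alpha c(x)$, with no restriction on $x$. Outside a fixed neighbourhood of $x_\alpha$, the derivative $\partial_\alpha\mathcal C_i^R(x)$ is a coefficient $O(\kappa(x-x_\alpha))$ times a fixed centred quadratic expression. By (A.1), replacing $\sharp$ by $\flat$ costs $O(\rho^{-1/2})$.

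For the same reason, and by Definition 2.9, $(\mathcal C_i^R)^\flat_\alpha$ converges with error $O(R^{-1/3})$. By equivariance and simplicity of $\mathfrak g$, the mean of the limit has the form $\Lambda_{ik}T^b$. This defines $\Lambda$.

Next we show that $\mathcal C_i^R$ vanishes when $F=0$ and $\mathrm dE=0$. This is clear for the terms containing $\mathcal A$. For $c_i$, evaluate the Taylor expansion (3.1) at $U\equiv1$ with $\mathrm dE=0$. There $F$, $\pi$ and $XF$ vanish. Hence so do $Xa_i$, $X^2b_i$ and $f_{ik}$, and therefore $c_i=0$.

Let $\widehat{\mathcal C}$ be the third chaos of $\mathcal C_i^R$. Its symbol is bounded by $R^C$. On linear fields, $X_0$ has frequencies $\pm\omega(p)$ on transverse modes and frequency zero on longitudinal electric modes. By the preceding paragraph, $\widehat{\mathcal C}$ has no component with three longitudinal modes.

Its frequencies are thus signed sums of one, two or three of $\omega(p_1),\omega(p_2),\omega(p_3)$, where $p_1+p_2+p_3=0$. In each case, the product over all choices of signs is a nonzero trigonometric polynomial. For three terms, this is seen at $p_1=p_2=p_3=(2\pi/3,0,\dots,0)$. The set on which a frequency has modulus at most $t$ therefore has measure $O(t^c)$.

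On the third chaos $0\le-X_0^2\le36d$. It follows that $(1+X_0^2/36d)^m\widehat{\mathcal C}$ has $\langle\!\langle\cdot,\cdot\rangle\!\rangle$-norm $O(R^Cm^{-c})$. This expression equals $\widehat{\mathcal C}-X_0^2q_i$ for

$$
q_i=-\frac1{36d}\sum_{k<m}\Big(1+\frac{X_0^2}{36d}\Big)^k\widehat{\mathcal C}.
$$

The density $q_i$ is odd in $E$ and has range $O(R+m)$. The operator $X_0$ commutes with Wick ordering and is antisymmetric on coefficient tensors, so the coefficients of $q_i$ are at most $(Rm)^C$.

On the third chaos, $\|c^\flat_\alpha\|^2\lesssim\langle\!\langle c,c\rangle\!\rangle$. Take $m$ to be a small multiple of $\rho$, and $R$ a small power of $\rho$. ∎

**Lemma A.2** (Correction of the shift). *There is $z$ as in (3.3).*

*Proof.* Put $z_i=\sum_k[\mathcal A_k^R,(G_m\mathrm dE)_{ki}]$. Since $G_m\mathrm{dd}^*F=(1-H_m)F$,

$$
u_i=\sum_k[\mathcal A_k^r-\mathcal A_k^R,F_{ki}]+\sum_k[\mathcal A_k^R,(H_mF)_{ki}],
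$$

$$
u_i'=-[\mathcal A_0^r,E_i]+\sum_k[X_0\mathcal A_k^R,(G_m\mathrm dE)_{ki}].
$$

By (A.1), the first bound in (3.3) holds with the factor $R^{-1/3}+R^Cm^{-d/4}$. Choose $m$ and $R$ as in Lemma A.1.

The spectral density of $X_0\mathcal A_k^R$ is $\omega^2$ times that of $\mathcal A_k^R$. The spectral density of $G_m\mathrm dE$ is at most $\omega^{-2}$. These factors cancel at total momentum zero, so $\langle\!\langle u',u'\rangle\!\rangle\lesssim1$. This gives the second bound. ∎

**Lemma A.3** (Overlap of force and current). *As $r\to\infty$, $\langle\!\langle v_k,j_i\rangle\!\rangle\to-2n(d-1)\delta_{ik}$.*

*Proof.* Let $A=\Delta^{-1}\mathrm d^*F$. This field is stationary because $d\ge3$, and $X_0A$ is the transverse part of $E$.

Let $\varphi$ be the linear form $\mathcal A_0^r$ with $A$ in place of $E$. The pairing of paths in Section 2.3 gives
$$\mathcal A_l^r=A_l+(\mathrm d\varphi)_l+O(r^{-1/3}).$$
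The error comes from the pairs that have not merged. Moreover, $\mathcal A_0^r-X_0\varphi$ depends only on the longitudinal part of $E$.

Modulo divergences, vanishing errors, and terms with a longitudinal factor, we obtain

$$
v_k=-\sum_l[A_l,\sigma_kA_l]-X_0[\varphi,E_k].
$$

The last term and the longitudinal terms are orthogonal to $j_i$.

Modulo divergences, the magnetic part of $j_i$ is $\sum_l[A_l,\sigma_i\Delta^2A_l]$. Only the odd part of a symbol contributes to such a bracket. The field $A$ has $d-1$ polarisations, each with variance $\omega^{-2}$. The structure constants satisfy $\sum_{a,b}\langle T^c,[T^a,T^b]\rangle^2=2n$. Wick's formula therefore gives the limit

$$
-2\cdot2n(d-1)\int_{[-\pi,\pi]^d}\sin p_k\sin p_i\,\frac{dp}{(2\pi)^d}=-2n(d-1)\delta_{ik}. \qquad∎
$$
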